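\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Minimality and splitting of symmetric vortices for two-component Ginzburg--Landau systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-component Ginzburg--Landau energy in the unit disk, with symmetric boundary data of degree one in each component. If the interaction coefficient is nonpositive, we prove that the equivariant solution is the unique global minimizer for every value of the Ginzburg--Landau parameter. For every admissible positive coefficient, it is unstable when the parameter is large, and solutions with separated vortices bifurcate from it. Minimality follows from a P\'olya--Szeg\H{o} inequality for complex-valued maps of degree one.
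\end{abstract}

\section{Introduction}

Let $\DD$ be the unit disk in $\RR^2\simeq\CC$. For $\lambda>0$ and $\Psi=(\psi_+,\psi_-)\in H^1(\DD;\CC^2)$, set
\[
E_\lambda(\Psi)=\int_\DD \frac12|\nabla\Psi|^2+\frac\lambda4P(\Psi),
\]
where
\[
P(\Psi)=A_+(|\psi_+|^2-t_+^2)^2+A_-(|\psi_-|^2-t_-^2)^2+2B(|\psi_+|^2-t_+^2)(|\psi_-|^2-t_-^2).
\]
Our standing hypothesis is
\begin{equation*}
A_\pm>0,\qquad B^2<A_+A_-,\qquad t_\pm>0. \tag{H}
\end{equation*}
Let $\mathbf H$ be the class of $H^1$ maps with $\psi_\pm=t_\pm e^{i\theta}$ on $\partial\DD$. The critical points of $E_\lambda$ in $\mathbf H$ are the solutions of
\begin{equation}\label{EL}
\begin{cases}
-\Delta\psi_\pm+\lambda\big[A_\pm(|\psi_\pm|^2-t_\pm^2)+B(|\psi_\mp|^2-t_\mp^2)\big]\psi_\pm=0&\text{in }\DD,\\
\psi_\pm=t_\pm e^{i\theta}&\text{on }\partial\DD.
\end{cases}
\end{equation}
Exactly one of them has the equivariant form
\[
\Psi_\lambda=(f_+(r)e^{i\theta},f_-(r)e^{i\theta}),\qquad f_\pm\ge0 .
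\]
We call it \emph{stable} if $E_\lambda''(\Psi_\lambda)[\Phi]>0$ for all nonzero $\Phi\in H^1_0(\DD;\CC^2)$, and \emph{unstable} if this form takes a negative value.

For the classical one-component energy, stability of the degree-one vortex in the disk is due to Lieb--Loss \cite{LL95} and Mironescu \cite{M95}. Its global minimality for all $\lambda$, a question raised in \cite{BBH}, was proved only recently by Chen--Liu--Wei--Yang \cite{CLWY}, and Ignat--Nguyen \cite{IN} extended the result to all dimensions. Both proofs compare with the entire vortex, whose minimality in the plane was known \cite{M96}. Deng, Li, Liu and Ma have also obtained uniqueness among all solutions of the one-component problem; see the account in \cite{CLWY2}.

For two components, Alama--Bronsard--Mironescu \cite{ABM} treated the balanced case $A_+=A_-$, $t_+=t_-$. For $B<0$ they reduced the minimization to the one-component problem, so that \cite{CLWY} now settles that case. For $B>0$ they proved loss of stability and bifurcation. For general coefficients the two profiles are not proportional, and the closest result is that of Alama--Gao \cite[Theorem 1.1]{AG14}. It states that $\Psi_\lambda$ is stable for all $\lambda$ if $B<0$, and unstable for large $\lambda$ if $0<B<B_0$. The constant $B_0$ is not explicit. It serves to make the entire profiles monotone, which they are not when $B>\min\{A_+,A_-\}$ \cite{AG13}. Alama and Gao also conjectured that the instability produces a bifurcation in which the two vortices separate. Later, Duan--Yang \cite{DY} proved nondegeneracy of the entire vortex for $B<0$.

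We replace stability by global minimality, remove the restriction $B<B_0$, and show that the bifurcation occurs.

\begin{theorem}\label{main}
Assume {\rm(H)}.
\begin{description}
\item[(i)] If $B\le0$, then for every $\lambda>0$ the map $\Psi_\lambda$ is the unique global minimizer of $E_\lambda$ in $\mathbf H$. It is also stable.
\item[(ii)] If $B>0$, there is $\lambda_*>0$ such that $\Psi_\lambda$ is unstable for all $\lambda>\lambda_*$.
\item[(iii)] If $B>0$, the set of $\lambda_0$ at which $\Psi_\lambda$ passes between stability and instability is finite and nonempty, and each such $\lambda_0$ is a bifurcation point. More precisely, for all small $\epsilon\ne0$ there is a solution $\Psi^\epsilon$ of \eqref{EL} with $\lambda=\lambda(\epsilon)$, such that $\lambda(\epsilon)\to\lambda_0$ and $\Psi^\epsilon\to\Psi_{\lambda_0}$ in $C^2(\overline\DD)$ as $\epsilon\to0$. Each component $\psi^\epsilon_\pm$ has exactly one zero $z_\pm$. These zeros are real, and
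\[
z_\pm=\mp c_\pm\epsilon+o(\epsilon)\qquad\text{with constants }c_\pm>0 .
\]
\end{description}
\end{theorem}

The comparison method of \cite{CLWY,IN} would require minimality of the entire two-component vortex, which to our knowledge was not known for general coefficients. Here it is a consequence of the theorem (Corollary~\ref{entire}). We prove (i) instead by symmetrization.

Let $u:\DD\to\CC$ satisfy $|u|\le1$, and let $f$ be the nondecreasing function for which $f(|x|)$ and $|u|$ have the same distribution in $\DD$. Define
\[
u^\sharp=f(r)e^{i\theta}.
\]

\begin{theorem}\label{PS}
Let $u\in H^1(\DD;\CC)$ satisfy $|u|\le1$ in $\DD$ and $u=e^{i\theta}$ on $\partial\DD$. Then $u^\sharp\in H^1(\DD;\CC)$, $u^\sharp=e^{i\theta}$ on $\partial\DD$, and
\[
\int_\DD|\nabla u^\sharp|^2\le\int_\DD|\nabla u|^2 .
\]
If moreover $u$ is real-analytic on $\overline\DD$ and $|u|<1$ in $\DD$, then equality holds only if $u=u^\sharp$.
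\end{theorem}

The difficulty lies in the energy of the phase. We bound its possible increase under symmetrization in terms of the isoperimetric deficits of the sets $\{|u|\le\tau\}$. The same deficits give a gain in the energy of the modulus, and the gain exceeds the loss by a perfect square. No equation is used. In particular, taking $B=0$ we obtain a different proof of the theorem of \cite{CLWY}.

Section 2 collects estimates for the equivariant solutions, and Section 3 proves Theorem~\ref{PS}. Section 4 reduces the second variation to a single block of Fourier modes. Part (i) of Theorem~\ref{main} is proved in Section 5, and parts (ii) and (iii) in Section 6. We write $a^+=\max\{a,0\}$ and use $\langle\cdot,\cdot\rangle$ for the real scalar product. Constants $c,C>0$ do not depend on $\lambda$.

\subsection*{Interpretation for Bose--Einstein condensates}

In the Gross--Pitaevskii model of a mixture of two condensates, $B$ is the coupling between the species; see \cite[Section 1]{AG14}. Theorem~\ref{main} says that under attraction the ground state of the model problem \eqref{EL} always has a single round core shared by both species. Under any repulsion allowed by (H), the shared core is unstable once the sample is large enough.

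\section{Properties of equivariant solutions}

The profiles of $\Psi_\lambda$ satisfy $f_\pm(0)=0$, $f_\pm(1)=t_\pm$ and
\begin{equation}\label{ode}
-f_\pm''-\frac{f_\pm'}r+\frac{f_\pm}{r^2}+V_\pm f_\pm=0,\qquad
V_\pm:=\lambda\big[A_\pm(f_\pm^2-t_\pm^2)+B(f_\mp^2-t_\mp^2)\big].
\end{equation}
We take the following facts from \cite[Proposition 2.2]{AG14} and from \cite[Proposition 1.1]{AG13} and its proof.

\begin{prop}\label{known}
For each $\lambda>0$ this boundary value problem has exactly one solution with $f_\pm\ge0$. Along a sequence $\lambda\to\infty$, the maps $\Psi_\lambda(x/\sqrt\lambda)$ converge in $C^1_{\rm loc}(\RR^2)$ to $\Psi^\infty=(f_+^\infty e^{i\theta},f_-^\infty e^{i\theta})$. Here $(f_+^\infty,f_-^\infty)$ is the unique nonnegative solution of \eqref{ode} on $(0,\infty)$ with $\lambda=1$, $f_\pm^\infty(0)=0$ and $f_\pm^\infty(\infty)=t_\pm$. It satisfies $\int_0^\infty[(f_\pm^\infty)']^2r\,dr<\infty$.
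\end{prop}

The first lemma concerns arbitrary solutions.

\begin{lemma}\label{bounds}
Every solution $\Psi\in\mathbf H$ of \eqref{EL} is real-analytic on $\overline\DD$ and satisfies $|\Psi|\le C$. If $B\le0$, then $|\psi_\pm|<t_\pm$ in $\DD$ and $\partial_r|\psi_\pm|>0$ on $\partial\DD$.
\end{lemma}

\begin{proof}
Elliptic regularity gives $\Psi\in C^\infty(\overline\DD)$. The nonlinearity, the boundary and the Dirichlet data are analytic, so $\Psi$ extends analytically to a neighborhood of $\overline\DD$ by Morrey's theorem \cite{Mor}. By (H), $\Delta|\Psi|^2\ge\lambda(c|\Psi|^4-C|\Psi|^2)$, and the bound follows from the maximum principle.

Let $B\le0$, $\sigma_\pm=|\psi_\pm|^2-t_\pm^2$ and $M_\pm=\max_{\overline\DD}\sigma_\pm\ge0$. We have
\[
\Delta\sigma_\pm\ge2\lambda|\psi_\pm|^2(A_\pm\sigma_\pm+B\sigma_\mp).
\]
If $M_\pm>0$, evaluation at a maximum point gives $A_\pm M_\pm\le|B|M_\mp$. The same inequality is trivial if $M_\pm=0$. By (H), $M_+=M_-=0$. Hence $\sigma_\pm\le0$ and $\Delta\sigma_\pm\ge2\lambda A_\pm|\psi_\pm|^2\sigma_\pm$. Since $\psi_\pm$ has degree one on $\partial\DD$, it has a zero, and so $\sigma_\pm\not\equiv0$. The strong maximum principle and Hopf's lemma finish the proof.
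\end{proof}

The next lemma takes the place of monotonicity of the profiles.

\begin{lemma}\label{profiles}
We have $f_\pm>0$ on $(0,1]$, $f_\pm'(0)>0$ and $(f_\pm^\infty)'(0)>0$. Moreover,
\begin{gather}
\int_\DD|\nabla\Psi_\lambda|^2\le C(1+\sqrt\lambda),\label{grad}\\
\liminf_{\lambda\to\infty}\int_0^{1/2}f_+f_-\,(f_+'f_-')^+\,r\,dr>0.\label{overlap}
\end{gather}
\end{lemma}

\begin{proof}
An interior zero of $f_\pm\ge0$ would be a double zero, forcing $f_\pm\equiv0$. The function $y=f_\pm/r$ is smooth and solves $(r^3y')'=r^3V_\pm y$. If $y(0)=0$, then $y\equiv0$ by Gronwall's inequality. So $f_\pm'(0)>0$. This argument applies to any nonnegative profile which does not vanish identically, including $f_\pm^\infty$.

Multiplying \eqref{ode} by $r^2f_\pm'$, integrating and summing, we obtain the Pohozaev identity
\begin{equation}\label{poh}
f_+'(1)^2+f_-'(1)^2+\lambda\int_0^1P(\Psi_\lambda)\,r\,dr=t_+^2+t_-^2 .
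\end{equation}
By (H), $|V_\pm|\le C\lambda P(\Psi_\lambda)^{1/2}$. Multiplying \eqref{ode} by $rf_\pm$ and using \eqref{poh}, we get
\[
\int_0^1\Big(f_\pm'^2+\frac{f_\pm^2}{r^2}\Big)r\,dr=t_\pm f_\pm'(1)-\int_0^1V_\pm f_\pm^2\,r\,dr\le C(1+\sqrt\lambda),
\]
which is \eqref{grad}.

The maps $\Psi_\lambda(x/\sqrt\lambda)$ and their Laplacians are uniformly bounded. So any sequence $\lambda\to\infty$ has a subsequence along which they converge in $C^1_{\rm loc}$ to an entire solution $(h_+e^{i\theta},h_-e^{i\theta})$ with $h_\pm\ge0$. Its potential is integrable by \eqref{poh}. Thus $h_\pm\not\equiv0$, and therefore $h_\pm'(0)>0$. After rescaling, Fatou's lemma bounds the lower limit of the integral in \eqref{overlap} along the subsequence from below by
\[
\int_0^\infty h_+h_-(h_+'h_-')^+r\,dr>0 .
\]
Since the sequence was arbitrary, \eqref{overlap} follows.
\end{proof}

\section{A rearrangement inequality}

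In the next two lemmas, $\omega\subset\DD$ is a compact set which is the closure of a nonempty smooth open set. It need not be connected. We denote its area by $\pi s^2$ and its perimeter by $2\pi\ell$, so that $\ell\ge s$ by the isoperimetric inequality. We are given a smooth map
\[
n:\overline\DD\setminus\operatorname{int}\omega\to\mathbb S^1,\qquad n=e^{i\theta}\ \text{ on }\partial\DD .
\]
Let $g=|\nabla n|$. Let $g^*$ be the nonincreasing radial function on the annulus $\{s<|x|<1\}$ which has the same distribution as $g$ on $\DD\setminus\omega$.

The proof of the first lemma is a variant of the ball construction of Jerrard \cite{J} and Sandier \cite{S}; see Serfaty--Tice \cite{ST} for the use of that construction in estimating distribution functions. We grow convex sets instead of balls, and only one at a time, in order to keep the sharp constant.

\begin{lemma}\label{growth}
For $s\le r\le1$,
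\[
\int_{\{s<|x|<r\}}g^*\,dx\ge2\pi(r-\ell).
\]
\end{lemma}

\begin{proof}
We may assume $\ell<r<1$. Extend $n$ by $x/|x|$ outside $\DD$. The extension is locally Lipschitz, and $g\le1$ outside $\DD$.

\emph{Step 1. There is a set $S\subset\RR^2\setminus\omega$ such that}
\begin{equation}\label{swept}
|S|\le\pi(r^2-\ell^2),\qquad\int_Sg\ge2\pi(r-\ell).
\end{equation}
We use two standard consequences of the Cauchy--Crofton formula. Taking the convex hull of a connected smooth planar set does not increase its perimeter. On compact convex sets, perimeter is monotone under inclusion and additive under Minkowski sums. If two such sets $C_1,C_2$ share a point $p$, then $\operatorname{conv}(C_1\cup C_2)\subset C_1+C_2-p$. So \emph{merging} them into $\operatorname{conv}(C_1\cup C_2)$ does not increase the total perimeter.

Start from the convex hulls of the components of $\omega$, and merge until the sets are disjoint. This gives, at time $0$, a finite family of disjoint compact convex sets which covers $\omega$ and has total perimeter at most $2\pi\ell$. The degrees of $n$ on their boundaries add up to $1$.

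Choose a member $C_0$ with nonzero degree. Let it grow at unit speed through the parallel sets $\{\operatorname{dist}(\cdot,C_0)\le d\}$, keeping the other members fixed. At the first contact with another member, merge until the family is again disjoint. Then choose a member with nonzero degree and continue. Each contact lowers the number of members, so the process reaches time $T=r-\ell$ in finitely many stages.

At time $t$ the total perimeter is at most $2\pi(\ell+t)$. Hence the moving boundary $\Gamma_t$ has length at most $2\pi(\ell+t)$. Since $n$ has nonzero degree on $\Gamma_t$, we also have $\int_{\Gamma_t}g\ge2\pi$ for a.e.\ $t$. Let $S$ be the region swept by these curves; it does not include the area added by merging. The union of the family increases with time, so up to null sets the regions swept in different stages are disjoint from one another and from $\omega$. The coarea formula for the distance function, applied in each stage, gives
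\[
|S|\le\int_0^T2\pi(\ell+t)\,dt=\pi(r^2-\ell^2),\qquad\int_Sg\ge2\pi T .
\]

\emph{Step 2.} Put $\kappa=g^*(r)$. Then
\begin{equation}\label{bath}
\int_{\{s<|x|<r\}}g^*=\int_{\DD\setminus\omega}(g-\kappa)^++\kappa\pi(r^2-s^2).
\end{equation}
If $\kappa\ge1$, then $(g-\kappa)^+=0$ outside $\DD$. By \eqref{swept} and $\ell\ge s$,
\[
\int_{\DD\setminus\omega}(g-\kappa)^+\ge\int_S(g-\kappa)\ge2\pi(r-\ell)-\kappa\pi(r^2-s^2),
\]
and the claim follows.

Suppose that $\kappa<1$. Locally $n=e^{i\varphi}$, so $|\operatorname{div}n|\le|\nabla\varphi|=g$. The divergence theorem gives $\int_{\DD\setminus\omega}g\ge2\pi(1-\ell)$. Therefore \eqref{bath} is at least
\[
2\pi(1-\ell)-\kappa\pi(1-r^2)\ge2\pi(1-\ell)-2\pi(1-r)=2\pi(r-\ell).\qedhere
\]
\end{proof}

\begin{lemma}\label{weighted}
Let $\rho:\DD\setminus\omega\to(s,1)$ be measurable, with $|\{\rho>r\}|=\pi(1-r^2)$ for $s<r<1$. Let $w>0$ be absolutely continuous and nondecreasing on $[s,1]$, with $w(r)/r$ nonincreasing. Then
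\[
\int_{\DD\setminus\omega}w(\rho)\,g^2\,dx\ge2\pi\int_s^1\frac{w(r)}r\,dr-4\pi w(s)\Big(\frac\ell s-1\Big).
\]
\end{lemma}

\begin{proof}
The integral of $g^2$ over any subset of $\DD\setminus\omega$ of area $\pi(1-r^2)$ is at least $\int_{\{r<|x|<1\}}(g^*)^2$. Writing $w(\rho)=w(s)+\int_s^1w'(r)\mathbf 1_{\{\rho>r\}}\,dr$, we deduce
\[
\int_{\DD\setminus\omega}w(\rho)g^2\ge\int_{\{s<|x|<1\}}w(|x|)(g^*)^2 .
\]
Put $q(r)=w(r)/r$ and $G(r)=\int_{\{s<|x|<r\}}(g^*-|x|^{-1})\,dx$. Since $(g^*)^2\ge r^{-2}+2r^{-1}(g^*-r^{-1})$, the last integral is at least
\[
2\pi\int_s^1\frac wr\,dr+2\int_s^1qG'\,dr .
\]
We have $G(s)=0$, and $G\ge-2\pi(\ell-s)$ by Lemma~\ref{growth}. As $q>0$ and $q'\le0$,
\[
\int_s^1qG'\,dr=q(1)G(1)-\int_s^1q'G\,dr\ge-2\pi(\ell-s)\,q(s).\qedhere
\]
\end{proof}

The weight we need is $f^2$, and $f^2/r$ need not be nonincreasing. We shall write $f^2$ as a superposition of truncated weights to which Lemma~\ref{weighted} applies.

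\begin{proof}[Proof of Theorem~\ref{PS}]
In Steps 1--4 we assume that $u$ is real-analytic on $\overline\DD$ and that $|u|<1$ in $\DD$.

\emph{Step 1. Level sets.} Let $v=|u|$, $n=u/|u|$ and $g=|\nabla n|$. Because of its boundary degree, $u$ has a zero $x_0\in\DD$. The function $v^2$ is analytic and nonconstant. Its level sets therefore have measure zero, and it has only finitely many critical values on $\overline\DD$ \cite{SS}. In particular,
\[
|\nabla u|^2=|\nabla v|^2+v^2g^2\quad\text{a.e.}
\]
The function $M(\tau)=|\{v\le\tau\}|$ is an increasing homeomorphism of $[0,1]$ onto $[0,\pi]$. Near each regular value $\tau\in(0,1)$ it is smooth, with $M'(\tau)=\int_{\{v=\tau\}}|\nabla v|^{-1}>0$. The profile of $u^\sharp$ is given by $M(f(r))=\pi r^2$. Thus $f$ is an increasing homeomorphism of $[0,1]$ which is smooth outside a finite set, and so it is absolutely continuous.

Let $\Lambda$ be a Lipschitz constant for $u$. For $\tau<1$ the set $\{v\le\tau\}$ contains the disk of radius $\tau/\Lambda$ about $x_0$. Hence
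\begin{equation}\label{lin}
f(r)\le\Lambda r .
\end{equation}
Put $\rho=f^{-1}\circ v$ and $\omega_r=\{\rho\le r\}$, so that $|\omega_r|=\pi r^2$. For all but finitely many $r\in(0,1)$ the value $f(r)$ is regular, and $\omega_r$ is a smooth compact subset of $\DD$. We call these radii regular, and write the perimeter of $\omega_r$ as $2\pi rL(r)$. Then $L\ge1$.

\emph{Step 2. The modulus.} At a regular value $\tau=f(r)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_{\{v=\tau\}}|\nabla v|\ge\frac{(2\pi rL)^2}{M'(\tau)}=2\pi rL^2f'(r).
\end{equation}
By the coarea formula,
\begin{equation}\label{modulus}
\int_\DD|\nabla v|^2\ge2\pi\int_0^1L^2f'^2\,r\,dr .
\end{equation}
In particular, the right-hand side is finite.

\emph{Step 3. The phase.} For $0<r\le1$ define
\[
m(r)=\exp\Big(-\int_r^1\Big(\frac{2f'(s)}{f(s)}-\frac1s\Big)^+ds\Big),\qquad w=\frac{f^2}m .
\]
Then $m'\ge0$ and $w'/w=\min\{2f'/f,\,1/r\}$. So $w$ is nondecreasing and $w/r$ is nonincreasing. As $w(1)=1$, we have $w(r)\ge r$, and \eqref{lin} gives $m(r)\le\Lambda^2r$. Thus $m(0+)=0$, and
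\begin{equation}\label{super}
f(r)^2=w(r)\int_0^rm'(s)\,ds .
\end{equation}
Moreover, since $(rf'-f)^2\ge0$,
\begin{equation}\label{square}
wm'=\Big(2ff'-\frac{f^2}r\Big)^+\le rf'^2 .
\end{equation}
Apply Lemma~\ref{weighted} with $\omega=\omega_s$ for each regular $s$. Using \eqref{super}, Tonelli's theorem and \eqref{square}, we find
\begin{align*}
\int_\DD v^2g^2&=\int_0^1m'(s)\int_{\DD\setminus\omega_s}w(\rho)g^2\,dx\,ds\\
&\ge2\pi\int_0^1m'(s)\int_s^1\frac{w(r)}r\,dr\,ds-4\pi\int_0^1wm'(L-1)\,ds\\
&\ge2\pi\int_0^1\frac{f^2}r\,dr-4\pi\int_0^1(L-1)f'^2\,r\,dr .
\end{align*}
All these integrals are finite, by \eqref{lin} and \eqref{modulus}. Adding \eqref{modulus} and using $L^2-2(L-1)=1+(L-1)^2$, we arrive at
\begin{equation}\label{deficit}
\int_\DD|\nabla u|^2\ge\int_\DD|\nabla u^\sharp|^2+2\pi\int_0^1(L-1)^2f'^2\,r\,dr .
\end{equation}

\emph{Step 4. Equality.} Suppose that $u$ and $u^\sharp$ have the same Dirichlet energy. Then $L=1$ and \eqref{CS} is an equality for a.e.\ $r$, and by continuity for every regular $r$. So $\omega_r$ is a disk of radius $r$, and $|\nabla v|$ is constant on its boundary.

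Take an interval $(r_0,1)$ of regular radii. The center $a(r)$ of $\omega_r$ is its centroid, so it is smooth on this interval. Differentiating $v(a(r)+re)=f(r)$ for a unit vector $e$ gives
\[
|\nabla v|\,(1+\langle a'(r),e\rangle)=f'(r).
\]
Since $|\nabla v|$ does not depend on $e$, we get $a'=0$. Since $|a|\le1-r$, we get $a=0$. Hence $v^2$ is radial near $\partial\DD$, and by analyticity it is radial everywhere. All the disks $\omega_r$ are then centered at the origin, so $v=f(|x|)$.

Now $n$ has degree one on every circle about the origin, and so $\int_0^{2\pi}|\partial_\theta n|^2d\theta\ge2\pi$. Equality of the energies forces $\partial_rn=0$. The boundary condition gives $n=e^{i\theta}$, that is, $u=u^\sharp$.

\emph{Step 5. General maps.} Let $u$ be as in the first part of the theorem. Set $u_\delta(x)=(1-\delta)u(x/(1-\delta))$ for $|x|\le1-\delta$, and $u_\delta(x)=x$ elsewhere. Then $u_\delta\to u$ in $H^1(\DD)$. Mollifying $u_\delta$ with a radial kernel of radius less than $\delta/3$ gives a smooth map $\tilde u$, with $\tilde u=x$ near $\partial\DD$ and $|\tilde u|<1$ in $\DD$.

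Approximate $(\tilde u-x)/(1-|x|^2)$ in $C^1(\overline\DD)$ by polynomials $p$ in $x_1,x_2$. The maps $x+(1-|x|^2)p$ tend to $\tilde u$ in $C^1$. Their moduli are eventually increasing in $r$ on a fixed neighborhood of $\partial\DD$, and hence eventually less than $1$ throughout $\DD$.

Thus $u$ is the $H^1$ limit of maps $u_k$ to which \eqref{deficit} applies. Rearrangement does not increase $L^2$ distances \cite[Theorem 3.5]{LL}, so $u_k^\sharp\to u^\sharp$ in $L^2$. By \eqref{deficit}, the convergence is also weak in $H^1$. The boundary condition and the inequality pass to the limit.
\end{proof}

\section{Decomposition of the second variation}

This section follows the Fourier reduction of \cite{M95,ABM,AG14}; we include the proofs in the form we need. The second variation is
\begin{multline*}
E''_\lambda(\Psi_\lambda)[\Phi]=\int_\DD|\nabla\Phi|^2+V_+|\phi_+|^2+V_-|\phi_-|^2\\
+2\lambda\int_\DD A_+\langle\psi_+,\phi_+\rangle^2+A_-\langle\psi_-,\phi_-\rangle^2+2B\langle\psi_+,\phi_+\rangle\langle\psi_-,\phi_-\rangle .
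\end{multline*}
The second integral is nonnegative by (H). Let $\LL_\lambda$ be the associated linear operator.

To real radial functions $Z=(F_+,K_+,F_-,K_-)$ we attach the map $\Phi_Z$ with components
\[
\phi_\pm=e^{i\theta}(K_\pm\cos\theta-iF_\pm\sin\theta)=\tfrac12(K_\pm+F_\pm)+\tfrac12(K_\pm-F_\pm)e^{2i\theta}.
\]
Let $X$ be the space of such maps in $H^1_0$. Thus $F_\pm,K_\pm\in H^1(r\,dr)$ vanish at $r=1$, and $(F_\pm-K_\pm)/r\in L^2(r\,dr)$. Integration in $\theta$ gives $E''_\lambda(\Psi_\lambda)[\Phi_Z]=\pi Q_\lambda(Z)$, where
\begin{multline}\label{Q}
Q_\lambda(Z)=\sum_{j=\pm}\int_0^1\Big[F_j'^2+K_j'^2+\frac2{r^2}(F_j-K_j)^2+V_j(F_j^2+K_j^2)\Big]r\,dr\\
+2\lambda\int_0^1\big[A_+f_+^2K_+^2+A_-f_-^2K_-^2+2Bf_+f_-K_+K_-\big]r\,dr .
\end{multline}
Let $\mu(\lambda)$ be the minimum of $Q_\lambda$ subject to $\sum_j\int_0^1(F_j^2+K_j^2)r\,dr=1$. Minimizers satisfy
\begin{equation}\label{eig}
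\begin{aligned}
-F_\pm''-\frac{F_\pm'}r+\Big(\frac2{r^2}+V_\pm-\mu\Big)F_\pm&=\frac2{r^2}K_\pm,\\
-K_\pm''-\frac{K_\pm'}r+\Big(\frac2{r^2}+V_\pm+2\lambda A_\pm f_\pm^2-\mu\Big)K_\pm&=\frac2{r^2}F_\pm-2\lambda Bf_+f_-K_\mp .
\end{aligned}
\end{equation}
Differentiating \eqref{EL} in $x_1$, we also have
\begin{equation}\label{trans}
\LL_\lambda\Phi_{Z^0}=0,\qquad\text{where }\ \Phi_{Z^0}=\partial_{x_1}\Psi_\lambda,\quad Z^0=\Big(\frac{f_+}r,f_+',\frac{f_-}r,f_-'\Big).
\end{equation}

\begin{prop}\label{reduce}
The solution $\Psi_\lambda$ is stable if and only if $\mu(\lambda)>0$, and unstable if and only if $\mu(\lambda)<0$. If $Z$ is a minimizer, then $\Phi_Z$ is a Dirichlet eigenfunction of $\LL_\lambda$, and so is smooth on $\overline\DD$. Every $\Phi\in H^1_0$ with $\LL_\lambda\Phi=0$ and $\Phi(\bar x)=\overline{\Phi(x)}$ belongs to $X$.
\end{prop}

\begin{proof}
Write $\phi_\pm=\sum_kb_k^\pm(r)e^{ik\theta}$. Then $H^1_0=X\oplus X'\oplus X''$. Here $X$ and $X'$ consist of the maps which have only the modes $k=0,2$, with real and imaginary coefficients respectively, and $X''$ consists of the maps without these modes. The function $\langle\psi_\pm,\phi_\pm\rangle$ is a radial multiple of $\cos\theta$ on $X$, a radial multiple of $\sin\theta$ on $X'$, and orthogonal to both on $X''$. So the decomposition is orthogonal in $L^2$ and for the second variation. The symmetry $\Phi\mapsto-i\Phi(ix)$ preserves both forms and maps $X$ onto $X'$.

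For $k\ne0$ and $b=b_k^\pm$, equation \eqref{ode} gives
\[
\int_0^1\Big[|b'|^2+\Big(\frac{k^2}{r^2}+V_\pm\Big)|b|^2\Big]r\,dr=\int_0^1\Big[f_\pm^2\Big|\Big(\frac b{f_\pm}\Big)'\Big|^2+\frac{k^2-1}{r^2}|b|^2\Big]r\,dr .
\]
This follows by integration by parts for $b\in C_c^\infty(0,1)$, and in general by density, since $|f_\pm'/f_\pm|\le C_\lambda/r$. As $b(1)=0$, the right-hand side is positive unless $b=0$. Thus the second variation is positive on $X''\setminus\{0\}$. Finally, a map with $\Phi(\bar x)=\overline{\Phi(x)}$ has real Fourier coefficients, and so has no component in $X'$. All the assertions follow.
\end{proof}

\section{Minimality and stability}

\begin{proof}[Proof of (i) of Theorem~\ref{main}]
Let $\Psi$ minimize $E_\lambda$ in $\mathbf H$; a minimizer exists by the direct method. By Lemma~\ref{bounds}, the maps $u_\pm=\psi_\pm/t_\pm$ satisfy all the hypotheses of Theorem~\ref{PS}, including those of the equality statement. Put $\Psi^\sharp=(t_+u_+^\sharp,t_-u_-^\sharp)\in\mathbf H$.

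Passing from $\Psi$ to $\Psi^\sharp$ replaces the nonnegative functions $t_\pm^2-|\psi_\pm|^2$ by their symmetric decreasing rearrangements. Their $L^2$ norms are unchanged. The integral of their product does not decrease, by the Hardy--Littlewood inequality \cite[Theorem 3.4]{LL}. Since $B\le0$,
\[
\int_\DD P(\Psi^\sharp)\le\int_\DD P(\Psi).
\]
By Theorem~\ref{PS}, the Dirichlet energy of each component does not increase either. Minimality of $\Psi$ forces equality for both components, and so $\Psi=\Psi^\sharp$. Proposition~\ref{known} now gives $\Psi=\Psi_\lambda$. In particular $f_\pm'\ge0$.

Stability follows as in \cite{M95,AG14}. Since $B\le0$, replacing each entry of $Z$ by its absolute value does not increase \eqref{Q}. So $\mu(\lambda)$ has a minimizer $Z$ with nonnegative entries. Green's formula and \eqref{trans} give
\[
\mu(\lambda)\sum_{j=\pm}\int_0^1\Big(F_j\frac{f_j}r+K_jf_j'\Big)r\,dr=-\sum_{j=\pm}\big(t_jF_j'(1)+f_j'(1)K_j'(1)\big).
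\]
The four numbers $F_j'(1),K_j'(1)$ are nonpositive. They are not all zero, by uniqueness in the Cauchy problem for \eqref{eig}. Also $f_j'(1)>0$ by Lemma~\ref{bounds}. So the right-hand side is positive. The integrals on the left are nonnegative, and hence $\mu(\lambda)>0$.
\end{proof}

\begin{remark}
Theorem~\ref{PS} also applies to one-component energies with no convexity assumption. Let $W$ be continuous on $[0,\infty)$, with $W(\tau)\ge W(1)$ for $\tau\ge1$. Projection onto $\{|u|\le1\}$ followed by symmetrization does not increase $\int_\DD\frac12|\nabla u|^2+W(|u|)$. So this energy always has a minimizer of the form $f(r)e^{i\theta}$ among maps equal to $e^{i\theta}$ on $\partial\DD$.
\end{remark}

\section{Instability and bifurcation}

Alama and Gao \cite{AG14} test the second variation by translating the two components in opposite directions. We modify their test function by replacing $f_\pm'$ with $|f_\pm'|$. The profiles then only need to increase near the origin.

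\begin{proof}[Proof of (ii) of Theorem~\ref{main}]
Let $\eta$ be a smooth real radial function vanishing on $\partial\DD$. Testing \eqref{trans} with $\eta^2\Phi_{Z^0}$ gives
\[
\pi Q_\lambda(\eta Z^0)=\int_\DD|\nabla\eta|^2|\partial_{x_1}\Psi_\lambda|^2 .
\]
Now put
\[
Z^1=\Big(\frac{f_+}r,\ |f_+'|,\ -\frac{f_-}r,\ -|f_-'|\Big),
\]
and compare $\eta Z^1$ with $\eta Z^0$ in \eqref{Q}. The terms $(F_j-K_j)^2$ do not increase, because $f_j\ge0$; in particular $\Phi_{\eta Z^1}\in X$. The only other term which changes is the one containing $K_+K_-$. Hence
\begin{equation}\label{test}
Q_\lambda(\eta Z^1)\le\frac1\pi\int_\DD|\nabla\eta|^2|\partial_{x_1}\Psi_\lambda|^2-8\lambda B\int_0^1\eta^2f_+f_-(f_+'f_-')^+\,r\,dr .
\end{equation}
Take $\eta=1-r^2$. By \eqref{grad} and \eqref{overlap}, for all large $\lambda$,
\[
Q_\lambda(\eta Z^1)\le C(1+\sqrt\lambda)-c\lambda<0.\qedhere
\]
\end{proof}

To prove (iii) we need more information on the lowest eigenvalue. Its simplicity is obtained by the usual positivity argument; compare \cite{ABM} and \cite[Section 5]{AG14}.

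\begin{lemma}\label{simple}
Let $B>0$. Then $\mu(\lambda)$ is a simple eigenvalue of $\LL_\lambda$ on $X$. Its normalized eigenfunction $\Phi_\lambda=(\phi_+,\phi_-)$ can be chosen with
\[
\phi_+(0)>0>\phi_-(0).
\]
The number $\mu(\lambda)$, and the maps $\Psi_\lambda,\Phi_\lambda\in C^{2,\alpha}(\overline\DD)$, $0<\alpha<1$, depend real-analytically on $\lambda>0$.
\end{lemma}

\begin{proof}
Change the signs of $F_-$ and $K_-$. This replaces $B$ by $-B$ in the terms of \eqref{Q} and \eqref{eig} which couple $K_+$ to $K_-$. In these variables, if $Z$ is a minimizer then so is the vector of its absolute values.

For a nonnegative minimizer, all the right-hand sides in \eqref{eig} are nonnegative. By the strong maximum principle, each entry is either positive on $(0,1)$ or identically zero. If one entry vanishes identically, its equation shows that its neighbors in the list $F_+,K_+,K_-,F_-$ vanish too, and so $Z=0$, which is impossible. Therefore no entry of any minimizer has a zero in $(0,1)$. An eigenspace of dimension two or more would contain a nonzero element with $F_+(1/2)=0$. So the eigenvalue is simple, and we may take all four entries positive.

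Up to sign, $a_\pm=\frac12(F_\pm+K_\pm)$ is the angular mean of $\phi_\pm$, so it is smooth in $\DD$. Adding the equations in \eqref{eig} and using $K_\pm\le2a_\pm$, we get
\[
-\Delta a_\pm+(V_\pm+2\lambda A_\pm f_\pm^2-\mu)a_\pm\ge0\quad\text{in }\DD .
\]
Thus $a_\pm(0)>0$. In the original variables, $\phi_\pm(0)=\pm a_\pm(0)$.

On maps of the form $(b_+(r)e^{i\theta},b_-(r)e^{i\theta})$ with $b_\pm$ real and $b_\pm(1)=0$, the operator $\LL_\lambda$ is invertible, because such maps lie in $X''$. The analytic implicit function theorem therefore gives a local analytic curve of equivariant solutions through $\Psi_\lambda$. By Lemma~\ref{profiles} and $C^1$ closeness, their profiles remain nonnegative. By Proposition~\ref{known}, this curve is $\lambda\mapsto\Psi_\lambda$. The coefficients of $\LL_\lambda$ are thus analytic in $\lambda$, and so are its simple eigenvalue on $X$ and the normalized eigenfunction.
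\end{proof}

\begin{proof}[Proof of (iii) of Theorem~\ref{main}]
Since $V_\pm\ge-C\lambda$, Poincar\'e's inequality gives $\mu(\lambda)>0$ for small $\lambda$. By (ii), $\mu(\lambda)<0$ for large $\lambda$. Being analytic, $\mu$ has finitely many zeros, and it changes sign at one or more of them. By Proposition~\ref{reduce}, these sign changes are exactly the passages between stability and instability. Let $\lambda_0$ be one of them.

We use a Lyapunov--Schmidt reduction among maps with the symmetry $\Phi(\bar x)=\overline{\Phi(x)}$. Let $\mathcal F(\lambda,\Psi)$ denote the left-hand side of the equations in \eqref{EL}; it preserves this symmetry. In the symmetric class, $\LL_{\lambda_0}:C^{2,\alpha}\cap H^1_0\to C^{0,\alpha}$ has kernel $\RR\Phi_{\lambda_0}$, by Proposition~\ref{reduce} and Lemma~\ref{simple}. By the Fredholm alternative, its range is the $L^2$-orthogonal complement of $\Phi_{\lambda_0}$. The implicit function theorem therefore solves
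\[
\mathcal F(\lambda,\Psi_\lambda+\epsilon\Phi_\lambda+U)=\gamma\,\Phi_\lambda,\qquad\int_\DD\langle U,\Phi_\lambda\rangle=0,\qquad U|_{\partial\DD}=0
\]
for $U\in C^{2,\alpha}$ and $\gamma\in\RR$, as smooth functions of $(\epsilon,\lambda)$ near $(0,\lambda_0)$. Both vanish at $\epsilon=0$. Differentiation there gives $\partial_\epsilon U=0$ and $\partial_\epsilon\gamma=\mu(\lambda)$. So, uniformly for $\lambda$ near $\lambda_0$,
\[
U=O(\epsilon^2),\qquad\gamma=\epsilon\big(\mu(\lambda)+O(\epsilon)\big).
\]
For each small $\delta>0$, the numbers $\mu(\lambda_0\pm\delta)$ have opposite signs. Hence $\gamma(\epsilon,\cdot)$ has a zero in $(\lambda_0-\delta,\lambda_0+\delta)$ once $|\epsilon|$ is small enough. Let $\lambda(\epsilon)$ be a zero nearest to $\lambda_0$. Then $\lambda(\epsilon)\to\lambda_0$, and we obtain solutions
\[
\Psi^\epsilon=\Psi_{\lambda(\epsilon)}+\epsilon\Phi_{\lambda(\epsilon)}+O(\epsilon^2)\quad\text{in }C^{2,\alpha}(\overline\DD).
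\]

Each component of $\Psi_{\lambda_0}$ vanishes only at the origin, where its differential is the invertible map $f_\pm'(0)\,\mathrm{Id}$. So $\psi_\pm^\epsilon$ has exactly one zero $z_\pm$ for small $\epsilon$, and $z_\pm$ is real by symmetry. Taylor expansion gives
\[
z_\pm=-\epsilon\,\frac{\phi_\pm(0)}{f_\pm'(0)}+o(\epsilon),
\]
with $\phi_\pm$ and $f_\pm$ taken at $\lambda_0$. The signs are given by Lemma~\ref{simple}.
\end{proof}

The same dichotomy holds in the plane. Call an entire solution \emph{locally minimizing} if on every disk it minimizes the energy with $\lambda=1$ among maps with the same boundary values.

\begin{cor}\label{entire}
Assume {\rm(H)}. The entire vortex $\Psi^\infty$ is locally minimizing if and only if $B\le0$. If $B>0$, its second variation is negative in a compactly supported direction.
\end{cor}

\begin{proof}
Let $B\le0$, and let $\Phi\in H^1(\RR^2;\CC^2)$ have compact support. For large $\lambda$, Theorem~\ref{main}(i) shows that adding $\Phi$ to $\Psi_\lambda(x/\sqrt\lambda)$ does not lower the energy on a fixed disk containing that support. By Proposition~\ref{known}, this inequality passes to the limit $\Psi^\infty$.

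Let $B>0$. The derivation of \eqref{test} applies to $\Psi^\infty$ on $\RR^2$, with $\lambda=1$ and $\eta$ compactly supported. Take $\eta=1$ for $r\le R$ and $\eta=0$ for $r\ge2R$, with $|\nabla\eta|\le2/R$. The first term in \eqref{test} is $O(R^{-2})$ by Proposition~\ref{known}. For $R\ge1$ the second is bounded above by a negative constant, since $(f_\pm^\infty)'(0)>0$. Their sum is negative for large $R$.
\end{proof}

We close with two questions which are not settled here. For $B<0$, we have shown uniqueness among minimizers, but not among all solutions of \eqref{EL}. For $B>0$, we have shown that stability changes finitely many times, but not that it changes exactly once, as it does in the balanced case \cite{ABM}.

\end{document}
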